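\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}
\newtheorem*{comparison}{Comparison Theorem}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{undecidability}{Undecidability Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
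\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Configuration spaces of complexes and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether the unordered configuration spaces of a finite simplicial complex are all rationally acyclic. More precisely, to every integer polynomial $p$ with $p(0)\neq0$ we attach a contractible $5$-dimensional complex, and we calculate every Betti number of every one of its configuration spaces. The generating function is a product indexed by the zeros of $p$ in the natural numbers.

It follows that polynomial growth and rationality of the Poincar\'e series are also undecidable, and that intermediate growth occurs. A parallel result holds for closed manifolds with local coefficients. The calculation uses a Lie algebra generated by the simplices of a complex, which extends the rational \Sw{} complex of a graph to all dimensions.

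\medskip\noindent
2020 Mathematics Subject Classification: 55R80; 03D35, 17B56, 55N30.

\noindent
Keywords and Phrases: configuration spaces, cell complexes, Lie algebra homology, undecidability.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a finite simplicial complex, and let
\[
B_k(X)=\{(x_1,\dots,x_k)\in X^k : x_i\neq x_j\text{ for }i\neq j\}/\mathfrak S_k
\]
be its space of unordered configurations of $k$ points. Can the homology of these spaces be determined from $X$ for all $k$ at once? Good answers are known for graphs and for manifolds. We prove that for general complexes the problem contains Hilbert's tenth problem.

\subsection{Configuration spaces and finite models}
Write
\[
P_X(q,t)=\sum_{i,k\geq0}\dim H_i(B_k(X);\Q)\,q^it^k,\qquad
P_X(1,t)=\sum_{k\geq0}\beta_k(X)\,t^k .
\]
For a graph, An, Drummond-Cole, and Knudsen \cite{ADK1} organized the cubical models of \Sw{} \cite{Sw} into a single chain complex, finitely generated over the polynomial ring on the edges. In particular, $P_X$ is a rational function that can be computed from the graph. For a manifold, the rational homology is that of a finite dimensional graded Lie algebra \cite{Kn}---see also \cite{BCT,FT}. In both cases $\beta_k(X)$ grows polynomially, and $B_k(X)$ is rationally acyclic for all $k$ as soon as it is so for $k\leq2$.

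The problem of carrying this success over to higher dimensional complexes is raised in \cite{ADK1}, and a version of it recurs in \cite{ADK2}. At the level of chain models there is a simple answer. Let $\g(X)$ be the differential graded Lie algebra generated by the desuspended simplices of $X$, subject to the relations that a bracket of simplices with no common vertex is zero.

\begin{comparison}[Theorem~\ref{thm:comparison}]
The rational homology of $B_k(X)$ is the weight $k$ part of the Chevalley--Eilenberg homology of $\g(X)$.
\end{comparison}

This is a finite form of a theorem of Petersen \cite{Pe}. It computes any one homology group. Our main results concern the family as a whole.

\subsection{Configuration spaces and Diophantine equations}
Given $p\in\Z[n_1,\dots,n_m]$ and $k\geq1$, set
\[
a_k(p)=\#\{n\in\N^m : p(n)=0,\ n_1+\dots+n_m=k-1\}.
\]
Write $o_k$ for the odd member and $e_k$ for the even member of $\{3k-1,3k\}$.

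\begin{realization}[Theorem~\ref{thm:realization}]
From a polynomial $p$ with $p(0)\neq0$ one can construct a contractible finite simplicial complex $X_p$ of dimension $5$ with
\[
P_{X_p}(q,t)=\frac1{1-t}\prod_{k\geq2}\left(\frac{1+q^{o_k}t^k}{1-q^{e_k}t^k}\right)^{a_k(p)} .
\]
\end{realization}

Here and below, ``construct'' refers to an algorithm. Combined with the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Ma}, this formula has the following consequence.

\begin{undecidability}[Theorem~\ref{thm:undecidable}]
None of the following properties of a contractible finite $5$-dimensional simplicial complex $X$ is decidable:
\begin{enumerate}
\item $B_k(X)$ has the rational homology of a point for every $k$;
\item $\beta_k(X)$ is bounded by a polynomial in $k$;
\item $P_X(1,t)$ is a rational function.
\end{enumerate}
\end{undecidability}

Thus no effective extension of the \Sw{} complex to all dimensions can keep its computational strength. This is so whatever replaces the polynomial ring, since one cannot even tell whether the homology is that of the configuration spaces of an interval.

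We also show that the first $k$ at which non-trivial homology appears admits no computable bound in terms of $X$ (Corollary~\ref{cor:bound}), that there is a complex with $\log\beta_k(X)\sim\pi\sqrt k$ (Proposition~\ref{prop:theta}), and that with local coefficients the vanishing problem is undecidable for closed manifolds (Theorem~\ref{thm:manifolds}).

\subsection{How to read this paper}
The proof has three steps. In \S\ref{sec:lie}, the homology of configuration spaces is expressed through the free Lie algebra on the local homology sheaf of $X$. A matrix $g$ describing this sheaf acts in weight $k$ through its tensor power $g^{\otimes k}$, so that a priori only exponential functions of $k$ are in sight. In \S\ref{sec:tensor}, an identity for Bernoulli numbers recovers derivations from tensor powers, and hence polynomials from exponentials. In \S\ref{sec:realization}, any square matrix of linear combinations of tensor powers is realized by the singular locus of a $5$-complex whose remaining points contribute only in weight one. The consequences are drawn in \S\ref{sec:undecidability}, which, apart from \S\ref{sec:manifolds}, may be read first.

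\subsection{Relation to previous work}
The resolution used in \S\ref{sec:lie} is due to Getzler \cite{Ge1,Ge2}. Lie algebra models for configuration spaces were developed by Knudsen \cite{Kn} and Ho \cite{Ho}. The dualizing complex was used to treat singular spaces by Tosteson \cite{To} and Petersen \cite{Pe}. Our only addition in \S\ref{sec:lie} is the observation that simplicial chains give a strict model, finite in each weight. Other finite models, for one $k$ at a time, are given by Wiltshire-Gordon \cite{WG}.

Gal \cite{Ga} showed that $P_X(-1,t)$ is always rational, and his formula already exhibits exponential growth of $\beta_k$ in dimension two. Our examples are invisible to it, since $P_{X_p}(-1,t)=(1-t)^{-1}$.

The closest precedent for our main theorem is the work of Anick \cite{An}, who encoded Diophantine equations in the Poincar\'e series of loop spaces. Converting a polynomial into a differential equation by means of Euler operators is a standard device---see \cite{DL}.

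\subsection{Future directions}
We leave the following questions open.
\begin{enumerate}
\item \emph{Low dimensions.} Does the undecidability theorem hold in dimension $2$, $3$, or $4$?
\item \emph{Manifolds.} Is it decidable whether two closed manifolds have the same series $P_M(q,t)$?
\item \emph{Positive characteristic.} Our argument needs characteristic zero. Is equality of the mod $\ell$ Poincar\'e series of two complexes decidable?
\end{enumerate}

\subsection{Conventions}\label{sec:conventions}
We take $0\in\N$. Coefficients are rational unless indicated. Complexes are graded homologically, and $[n]$ raises degree by $n$. We write $C(X)$ for the simplicial chains of $X$, $cX$ for its cone, and $I=[0,1]$.

The free graded Lie algebra $\Lie(W)=\bigoplus_{k\geq1}\Lie_k(W)$ is graded by \emph{weight}, which carries no signs. Since $\Lie_k(W)$ is a natural summand of $W^{\otimes k}$, this functor preserves quasi-isomorphisms. The Chevalley--Eilenberg complex of a differential graded Lie algebra $\g$ in positive weights is $\CE(\g)=\Sym(\g[1])$. We use three standard facts.
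\begin{itemize}
\item The filtration by word length is finite in each weight, and its spectral sequence has first page $\Sym(H_*(\g)[1])$. In particular, $\CE$ preserves quasi-isomorphisms.
\item The functor $\CE$ takes finite products to tensor products.
\item The inclusion $\Q\oplus W[1]\to\CE(\Lie(W))$ is a quasi-isomorphism.
\end{itemize}

\section{Lie algebras of complexes}\label{sec:lie}

We define $\g(X)$, interpret it in terms of sheaves, and prove the comparison theorem. We then recover the \Sw{} complex from it.

\subsection{Simplices and sheaves}

\begin{definition}
For a finite simplicial complex $X$, let $\g(X)$ be the quotient of $\Lie(C(X)[-1])$ by the span of the iterated brackets of simplices $\tau_1,\dots,\tau_k$ with $\tau_1\cap\dots\cap\tau_k=\varnothing$.
\end{definition}

Adding a simplex to the list, or replacing one by a face, can only shrink the intersection. So this span is a differential ideal.

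Write $\Q_A$ for the constant sheaf on a closed subset $A$, extended by zero. Let $\omega$ be the complex of sheaves on $X$ with $\bigoplus_{\dim\tau=i}\Q_\tau$ in degree $i$, whose differential is given by signed restrictions to faces. This is the dualizing complex of $X$, and likewise $\omega^{\boxtimes k}$ is the dualizing complex of $X^k$---see \cite[Ch.~III and Ex.~VIII.1]{KS}. Thus the stalk $\omega_x$ computes the local homology $H_*(X,X\setminus x)$. The compactly supported hypercohomology of $\omega^{\boxtimes k}$ on an open subset of $X^k$ is the homology of that subset.

\begin{lemma}\label{lem:sections}
We have $\g(X)=\Gamma(X;\Lie(\omega[-1]))$, and the terms of $\Lie_k(\omega[-1])$ have no higher cohomology.
\end{lemma}
\begin{proof}
The terms of $\omega^{\otimes k}$ are sums of the sheaves $\Q_{\tau_1\cap\dots\cap\tau_k}$, and each intersection is a simplex or empty. Now pass to the summand $\Lie_k$.
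\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[Comparison theorem]\label{thm:comparison}
There is an isomorphism $H_*(B_k(X))\cong H_*(\CE(\g(X)))_k$.
\end{theorem}
\begin{proof}
For a finite set $b$, let $K(b)$ be the multilinear part of the Chevalley--Eilenberg complex of the free Lie algebra on generators of degree $-1$ indexed by $b$. It is $\Q$ if $|b|=1$ and acyclic if $|b|\geq2$. Recording which generators are bracketed together splits $K(\{1,\dots,k\})$ as a sum of graded vector spaces $K_\pi$ over the partitions $\pi$ of $\{1,\dots,k\}$. The differential merges two blocks.

Let $\Delta_\pi\subseteq X^k$ be the set of tuples that are constant on the blocks of $\pi$. The differential above, combined with restriction, makes
\[
\mathcal K=\bigoplus_\pi K_\pi\otimes\Q_{\Delta_\pi}
\]
an $\mathfrak S_k$-equivariant complex of sheaves. At a tuple whose coincidences are given by the partition $\rho$, its stalk is $\bigotimes_{b\in\rho}K(b)$. Hence $j_!\Q\to\mathcal K$ is a quasi-isomorphism, where $j:\Conf_k(X)\to X^k$ is the inclusion of the ordered configuration space. It follows that the hypercohomology of $\mathcal K\otimes\omega^{\boxtimes k}$ is equivariantly isomorphic to $H_*(\Conf_k(X))$.

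The terms of $\mathcal K\otimes\omega^{\boxtimes k}$ are sums of constant sheaves on the sets
\[
(\tau_1\times\dots\times\tau_k)\cap\Delta_\pi\cong\prod_{b\in\pi}\ \bigcap_{i\in b}\tau_i ,
\]
which are empty or compact and convex. So global sections compute the hypercohomology. These sections are obtained from $K(\{1,\dots,k\})\otimes C(X)^{\otimes k}$ by killing the terms in which the simplices of some block have empty intersection. Their $\mathfrak S_k$-coinvariants form $\CE(\g(X))_k$. Taking coinvariants is exact, and the coinvariants of $H_*(\Conf_k(X))$ are $H_*(B_k(X))$.
\end{proof}

\begin{remark}\label{rem:twisted}
A local system $\V$ on $X$ determines a local system $\V^{\boxtimes k}$ on $B_k(X)$, with stalk $\bigotimes_i\V_{x_i}$. Local systems on convex sets are constant, so the same proofs apply with $\omega\otimes\V$ in place of $\omega$. They identify $H_*(B_k(X);\V^{\boxtimes k})$ with the weight $k$ Chevalley--Eilenberg homology of $\g(X;\V)=\Gamma(X;\Lie(\omega\otimes\V[-1]))$.
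\end{remark}

\subsection{Inert points and the \Sw{} complex}

\begin{definition}
A point $x\in X$ is \emph{inert} if $H_*(X,X\setminus x)$ is either zero or one-dimensional and concentrated in odd degree.
\end{definition}

Every point of an odd dimensional manifold with boundary is inert. The free Lie algebra on one generator of even degree is Abelian, so the following is immediate.

\begin{lemma}\label{lem:inert}
For $k\geq2$, the stalk of $\Lie_k(\omega[-1])$ at an inert point is acyclic.
\end{lemma}

The next result is not used later, but it shows how the model extends that of \cite{ADK1}.

\begin{corollary}
Let $J$ be a set of pairwise non-adjacent vertices outside of which $X$ is inert. Let $X'$ be the subcomplex of simplices disjoint from $J$, and let $C_v$ be the span of the simplices containing $v$. Then $\bigoplus_kH_*(B_k(X))$ is the homology of the subcomplex
\[
\Sym(C(X'))\otimes\bigotimes_{v\in J}(\Q\oplus C_v)\subseteq\Sym(C(X)).
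\]
\end{corollary}
\begin{proof}
Let $\bar\g$ be the quotient of $\g(X)$ by the brackets of weight at least two whose simplices share no point of $J$. In weights at least two, the quotient map takes a section to its stalks along $J$. It is therefore a quasi-isomorphism by Lemmas~\ref{lem:sections} and~\ref{lem:inert}.

As a graded Lie algebra, $\bar\g$ is the product of the Abelian algebra $C(X')[-1]$ and the algebras $\Lie(C_v[-1])$. The displayed complex includes into $\CE(\bar\g)$. Filter by the total weight in the free factors. On the associated graded, the inclusion is a tensor product of quasi-isomorphisms, by \S\ref{sec:conventions}.
\end{proof}

\begin{example}
Let $X$ be the barycentric subdivision of a graph without self-loops, and let $J$ be the set of original vertices. Then $\Sym(C(X'))$ is the polynomial ring on the edges, and $C_v$ is spanned by $v$ and its half-edges. The result is the \Sw{} complex.
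\end{example}

\section{Tensor powers}\label{sec:tensor}

This section is purely algebraic. We encode the zeros of a polynomial in the failure of one matrix over a group ring to be invertible in tensor representations.

\subsection{Setup}
Fix $p\in\Z[n_1,\dots,n_m]$. Let $V$ be the rational vector space with basis $x_0,\dots,x_m,y_0,\dots,y_m$. Write $V=V'\oplus V''$, where $V'$ is spanned by $x_0$ and $y_0$ and $V''$ by the other basis vectors, and set
\[
G=\mathrm{GL}(V')\times\mathrm{GL}(V'').
\]
Let $L_k\subseteq V^{\otimes k}$ be the weight $k$ part of the free graded Lie algebra on $V$, with $V$ placed in a single degree. In this section, that degree may have either parity.

The group $G$ acts on $L_k$ by tensor powers, so an $r\times r$ matrix over $\Z[G]$ acts on $L_k^{\oplus r}$. This action preserves the degree in $V'$, which we call the \emph{marker degree}. We also grade $L_k$ by \emph{$y$-degree}, the total degree in $y_0,\dots,y_m$. We write $z^{(j)}$ for the component of $z$ in $y$-degree $j$.

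\begin{proposition}\label{prop:matrix}
One can construct an $r\times r$ matrix $Z$ over $\Z[G]$ such that, for every $k\geq1$,
\begin{enumerate}
\item the kernel and cokernel of $Z$ on $L_k^{\oplus r}$ each have dimension $a_k(p)$ and lie in marker degree one; and
\item $Z$ is invertible on $(L_k^*)^{\oplus r}$, where $L_k^*$ is the contragredient representation.
\end{enumerate}
\end{proposition}

The second property is needed only in \S\ref{sec:manifolds}.

\subsection{Derivations from Bernoulli numbers}
Call a pair $(a,b)$ \emph{admissible} if $1\leq a,b\leq m$ or $a=b=0$. For admissible pairs, define derivations of the free Lie algebra by
\[
E:x_c\mapsto y_c\quad(0\leq c\leq m),\qquad
F_{ab}:y_b\mapsto x_a,\qquad
E_{ab}:x_b\mapsto x_a,
\]
with all other generators sent to zero. The first two square to zero on $V$, and they act nilpotently on $L_k$. The elements $u=\exp(E)$ and $v_{ab}=\exp(F_{ab})$ of $G$ act on $L_k$ as the exponentials of these derivations.

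Let $\delta\in G$ double $y_0,\dots,y_m$, and let $\mu\in G$ double $x_0$ and $y_0$, the other basis vectors being fixed in each case. In the group ring $\Z[G]$, set
\[
R=(1+u)\delta-2,\qquad Q_{ab}=(v_{ab}-1)(u-1).
\]

\begin{lemma}\label{lem:bernoulli}
The map $z\mapsto z^{(0)}$ is an isomorphism from the kernel of $R$ on $L_k$ onto the part of $L_k$ of $y$-degree zero. It preserves marker degree, and for $z$ in this kernel we have
\[
Q_{ab}\,z=E_{ab}\,z^{(0)}.
\]
\end{lemma}
\begin{proof}
Both $R$ and $z\mapsto z^{(0)}$ preserve marker degree. The operator $u-1$ raises $y$-degree. So, if $z^{(j)}$ is the lowest non-zero component of $z$, then $(Rz)^{(j)}=(2^{j+1}-2)z^{(j)}$. Thus $Rz=0$ forces $j=0$, which proves injectivity.

For surjectivity, consider the Bernoulli series $b(\xi)=\xi/(e^\xi-1)$, which satisfies
\[
(1+e^\xi)\,b(2\xi)=2\,b(\xi).
\]
Given $f$ of $y$-degree zero, set $z=b(E)f$. Then $z^{(0)}=f$. Since $\delta E=2E\delta$ and $\delta f=f$, we have $\delta z=b(2E)f$, whence $Rz=0$.

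Finally, $(u-1)z=Ef$ has $y$-degree one, so it is killed by $F_{ab}^2$. Therefore $Q_{ab}z=F_{ab}Ef=[F_{ab},E]f$. The derivation $[F_{ab},E]$ agrees with $E_{ab}$ on $x_0,\dots,x_m$.
\end{proof}

\subsection{Euler operators}
Let $T_k\subseteq L_k$ be the part of $y$-degree zero and marker degree one. The derivation $E_{00}$ acts on it as the identity. With all indices running from $1$ to $m$, consider the operators
\[
\Theta=\Big(\sum_aE_{aa}\Big)\Big(\sum_aE_{aa}+m-1\Big)-\sum_{a,b}E_{ab}E_{ba},
\qquad
\Pi=p(E_{11},\dots,E_{mm}).
\]

\begin{lemma}\label{lem:euler}
The common kernel of $\Theta$ and $\Pi$ on $T_k$ has dimension $a_k(p)$.
\end{lemma}
\begin{proof}
Let $U$ be the span of $x_1,\dots,x_m$, and set $d=k-1$. The map
\[
U^{\otimes d}\to T_k,\qquad w_1\otimes\dots\otimes w_d\mapsto[w_1,[\dots,[w_d,x_0]\dots]],
\]
commutes with the $E_{ab}$ for $1\leq a,b\leq m$. It is surjective by the Jacobi identity. It is injective because the only term of the bracket in $V^{\otimes k}$ ending in $x_0$ is $w_1\otimes\dots\otimes w_d\otimes x_0$.

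On $U^{\otimes d}$ we have $\sum_aE_{aa}=d$ and $\sum_{a,b}E_{ab}E_{ba}=md+\sum_{i\neq j}\sigma_{ij}$, where $\sigma_{ij}$ exchanges two factors without sign. Hence $\Theta=\sum_{i\neq j}(1-\sigma_{ij})$. Each summand is positive semidefinite, so $\ker\Theta$ is the space of symmetric tensors. This space has a basis of symmetrized monomials $x_1^{n_1}\cdots x_m^{n_m}$ of degree $d$, and $\Pi$ acts on such a monomial by $p(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Set $\ell=\max(2,\deg p)$. Consider the words $w$ of length at most $\ell$ in the symbols $E_{ab}$ with $1\leq a,b\leq m$, including the empty word, and let $r$ be their number. Write $\Theta=\sum_w\theta_ww$ and $\Pi=\sum_w\pi_ww$ with integer coefficients. Let $A$ be the rectangular matrix over $\Z[G]$ of the following linear system in $r$ unknowns $z_w$:
\begin{gather}
Rz_w=0,\qquad(\mu-2)z_w=0\qquad\text{for all }w;\label{eq:1}\\
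Q_{00}\,z_{E_{ab}w}=Q_{ab}\,z_w\qquad\text{for }|w|<\ell\text{ and }1\leq a,b\leq m;\label{eq:2}\\
\sum_w\theta_wQ_{00}\,z_w=0,\qquad\sum_w\pi_wQ_{00}\,z_w=0.\label{eq:3}
\end{gather}
This system does not depend on $k$. We solve it in $L_k$ using Lemma~\ref{lem:bernoulli}. Solutions of \eqref{eq:1} correspond bijectively to families $f_w=z_w^{(0)}\in T_k$, and $Q_{00}z_w=f_w$. Then \eqref{eq:2} says that $f_w=wf_\varnothing$ for all $w$, and \eqref{eq:3} says that $\Theta f_\varnothing=\Pi f_\varnothing=0$. By Lemma~\ref{lem:euler}, the kernel of $A$ has dimension $a_k(p)$ and lies in marker degree one.

In $L_k^*$, the eigenvalues of $\mu$ have the form $2^{-j}$ with $j\geq0$. So there \eqref{eq:1} has only the zero solution.

Let $A^\dagger$ be obtained by transposing both the matrix $A$ and each element of $G$ occurring in it, and set $Z=A^\dagger A$. The standard inner product on $V^{\otimes k}$ induces inner products on $L_k$ and $L_k^*$, for which the adjoint of $g\in G$ is the action of its transpose. Hence $\ker Z=\ker A$ in both representations. Since $Z$ is an endomorphism of a finite dimensional space preserving marker degree, its cokernel has the same graded dimension as its kernel.
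\end{proof}

\section{Realization}\label{sec:realization}

We now turn a matrix into a space and prove the realization theorem. In this section the generators of $L_k$ have odd degree, and for a sheaf $\F$ we write $\Lie_k(\F[3])=L_k(\F)[3k]$.

\begin{proposition}\label{prop:space}
From any $r\times r$ matrix $Z$ over $\Z[G]$, one can construct a contractible finite simplicial complex $X$ of dimension $5$ and a subcomplex $Y$ such that
\begin{enumerate}
\item every point of $X\setminus Y$ is inert;
\item the homology of $\omega|_Y$ is a sheaf $\F$ concentrated in degree $4$;
\item for $k\geq1$, the groups $H^1(Y;L_k(\F))$ and $H^2(Y;L_k(\F))$ are the kernel and cokernel of $Z$ on $L_k^{\oplus r}$, and the other cohomology groups vanish; and
\item there is a splitting $\F=\F'\oplus\F''$ for which the degree in $\F'$ corresponds to marker degree under these identifications.
\end{enumerate}
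\end{proposition}

The complex $Y$ will have a disk for each row of $Z$ and an edge for each column. Each term of $Z$ will be a place where a disk meets an edge.

\subsection{Links}
Write the entries of $2Z$ as
\[
2Z_{ij}=\sum_{s\in S_{ij}}\epsilon_sg_s,\qquad\epsilon_s=\pm1,\quad g_s\in G,
\]
by listing every term of $Z_{ij}$ twice. Adding $1-1$ to $Z_{ij}$ if necessary, we may assume that no $S_{ij}$ is empty. Choose signs $\eta_s$ so that the two copies of each term receive opposite signs. Set $S^i=\coprod_jS_{ij}$ and $S_j=\coprod_iS_{ij}$.

Let $\Sigma$ be a compact oriented surface of genus $m+1$ with one boundary component. Fix an identification $H_1(\Sigma)=V$, and write $\langle-,-\rangle$ for the intersection form. For each $s$, let $\Sigma_s$ be a copy of $\Sigma$.

\begin{lemma}\label{lem:link}
For each $j$, one can construct a compact connected $3$-manifold $N_j$ whose boundary contains the surfaces $\Sigma_s$, $s\in S_j$, disjointly, with the following property. The space
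\[
W_j=N_j\cup\coprod_{s\in S_j}c\Sigma_s
\]
has reduced homology $V$, concentrated in degree $2$, and the boundary map
\[
V=H_2(W_j)\cong H_2\Big(N_j,\coprod_s\Sigma_s\Big)\longrightarrow\bigoplus_sH_1(\Sigma_s)
\]
is $v\mapsto(\epsilon_sg_sv)_s$.
\end{lemma}
\begin{proof}
Orient $\Sigma_s$ as $\eta_s\Sigma$. Join these surfaces by bands in the pattern of a tree, obtaining an oriented surface $\Phi$ with one boundary component and with $H_1(\Phi)=\bigoplus_sH_1(\Sigma_s)$. The map $\iota(v)=(\epsilon_sg_sv)_s$ is injective. The intersection number of $\iota(v)$ and $\iota(v')$ is $\sum_s\eta_s\langle g_sv,g_sv'\rangle$, whose terms cancel in pairs. So $\iota(V)$ is isotropic.

A basis of the primitive isotropic lattice $\iota(V)\cap H_1(\Phi;\Z)$ extends to a symplectic basis. The mapping class group surjects onto the integral symplectic group \cite[Ch.~6]{FM}, so this basis of the lattice is represented by disjoint simple closed curves. Let $N_j$ be the result of attaching $2$-handles to $\Phi\times I$ along these curves in $\Phi\times\{1\}$, and regard $\Sigma_s$ as a subset of $\Phi\times\{0\}$.

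The union of $\Phi\times I$ with the cones $c\Sigma_s$ has the homotopy type of a tree. So $W_j$ is homotopy equivalent to a wedge of $2$-spheres, one for each handle. The boundary map sends the class of a handle to that of its attaching curve. It is therefore an isomorphism onto $\iota(V)$, and we use it to identify $H_2(W_j)$ with $V$.
\end{proof}

\subsection{The complex}

\begin{construction}
For each $i$, take an oriented $2$-disk $D_i$ with disjoint closed arcs $I_s$, $s\in S^i$, in its boundary. Identify each $I_s$ with $I$, following the boundary orientation exactly when $\epsilon_s=1$. For each $j$, take a copy $I_j$ of $I$. Form
\[
X_0=\Big(\coprod_iD_i\times c\Sigma\ \amalg\ \coprod_jI_j\times cN_j\Big)\Big/\!\sim
\]
by identifying $I_s\times c\Sigma$ with $I_j\times c\Sigma_s\subseteq I_j\times cN_j$ for every $s\in S_{ij}$.

Let $Y\subseteq X_0$ be the locus of cone points. It consists of the disks $D_i$ and the edges $I_j$, with $I_s$ glued to $I_j$ for $s\in S_j$. It is connected and homotopy equivalent to a graph.

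The bases of the cones form a space $N$, which is the union of the $4$-manifolds $D_i\times\Sigma$ and $I_j\times N_j$ along disjoint codimension zero submanifolds of their boundaries. So $N$ is a $4$-manifold with boundary, in general non-orientable, and $X_0$ is the mapping cylinder of a map $N\to Y$. This map is surjective on fundamental groups, since $\Sigma$ and the $N_j$ are connected.

Choose disjoint circles in the interior of $N$ that are freely homotopic in $X_0$ to the members of a free basis of $\pi_1(X_0)$. A neighborhood of each circle is one of the two $D^3$-bundles over $S^1$, and both split off a trivial interval factor. So the circles are the cores of disjoint annuli $S^1\times I$ in the interior of $N$. Let $X$ be obtained from $X_0$ by attaching a copy of $D^2\times I$ along each annulus.
\end{construction}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
The space $X$ is $5$-dimensional and contractible. All of the pieces are compact polyhedra, and the gluing maps are piecewise linear and finite-to-one. After making these maps simplicial, barycentric subdivision yields a triangulation of $(X,Y)$. The curves in Lemma~\ref{lem:link} may be found by searching subdivisions of $\Phi$, and the other steps are explicit, so the construction is effective.

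(1) The space $X_0\setminus Y\cong N\times[0,1)$ is a $5$-manifold with boundary, and $D^2\times I$ is a $3$-manifold with boundary. It remains to consider a point $x$ of an annulus, which is a boundary point of both. By Mayer--Vietoris, the local homology of $X$ at $x$ is that of the annulus shifted up by one. This is either zero or $\Q$ in degree $3$.

(2) There are three kinds of point in $Y$.
\begin{itemize}
\item Near an interior point of $D_i$, the space $X$ is $\R^2\times c\Sigma$. The local homology is $\widetilde H_{*-3}(\Sigma)$, which the orientation of $D_i$ identifies with $V[4]$.
\item Near $I_j$, the space $X$ is the product of $I_j$ with the union of $cN_j$ and the spaces $[0,1)\times c\Sigma_s$, $s\in S_j$. The link of the cone point in this union is $W_j$. At an interior point of $I_j$ the local homology is therefore $\widetilde H_{*-2}(W_j)=V[4]$.
\item Any other point is an endpoint of some $I_j$ or lies in $\partial D_i\setminus\bigcup_sI_s$. Near such a point, $X$ is a product with $[0,1)$, with the point lying over $0$. The local homology vanishes.
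\end{itemize}
Thus $\F$ is constant with stalk $V$ on each open disk and each open edge, and it is zero elsewhere.

(3) We determine how a section of $\F$ near an interior point of $I_j$ restricts to $D_i$ along the arc $I_s$. Transversally to $I_j$, this restriction is the map
\[
H_2(W_j)\to H_2(c\Sigma_s,\Sigma_s)\cong H_1(\Sigma_s),
\]
which is $\epsilon_sg_s$ by Lemma~\ref{lem:link}. This description orients $D_i$ by the direction of $I_j$ followed by the inward normal, which differs from the given orientation by $\epsilon_s$. So the restriction is $g_s$, up to a sign independent of $s$, which we absorb into the identification of the stalks along $I_j$.

The filtration of $Y$ by its open disks and their complement now shows that $H^*(Y;L_k(\F))$ is the cohomology of the two-term complex
\[
\bigoplus_jH^1_c(\mathring I_j;L_k)\longrightarrow\bigoplus_iH^2_c(\mathring D_i;L_k).
\]
The arc $I_s$ has incidence number $\epsilon_s$. So the $(i,j)$ entry of this map is $\sum_{s\in S_{ij}}\epsilon_sg_s^{\otimes k}$, which is the action of $2Z_{ij}$.

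(4) Every $g_s$ preserves $V'$ and $V''$, so these subspaces of the stalks define complementary subsheaves.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}[Realization theorem]\label{thm:realization}
Suppose that $p(0)\neq0$. Let $X_p$ be the complex obtained by applying Proposition~\ref{prop:space} to the matrix of Proposition~\ref{prop:matrix}. Then
\[
P_{X_p}(q,t)=\frac1{1-t}\prod_{k\geq2}\left(\frac{1+q^{o_k}t^k}{1-q^{e_k}t^k}\right)^{a_k(p)} .
\]
\end{theorem}
\begin{proof}
Write $X=X_p$. Since only Betti numbers are at stake, we extend scalars to $\R$. Embed $X$ in a Euclidean space, and let $\Omega$ be the restriction to $X$ of the de Rham complex of sheaves. For a bounded complex of sheaves $\mathcal L$ on $X$ or $Y$, the complex $\Omega\otimes\mathcal L$ is a soft resolution of $\R\otimes\mathcal L$. Its global sections therefore compute hypercohomology. Since $\Omega$ is commutative, this construction, applied weight by weight, takes sheaves of differential graded Lie algebras to differential graded Lie algebras. Set
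\[
\h'=\Gamma\big(Y;\Omega\otimes\Lie(\omega|_Y[-1])\big),\qquad
\h=\Gamma\big(Y;\Omega\otimes\Lie(\F[3])\big).
\]
Truncation connects $\omega|_Y$ to $\F[4]$ by a zig-zag of quasi-isomorphisms. So $\h'$ and $\h$ are connected by a zig-zag of quasi-isomorphisms of Lie algebras.

By Propositions~\ref{prop:matrix} and~\ref{prop:space}, the homology of $\h$ in weight $k$ has dimension $a_k(p)$ in each of the degrees $3k-1$ and $3k-2$, and it is zero in other degrees. In particular, $\h$ is acyclic in weight one, since $a_1(p)=0$.

Projection to weight one and restriction to $Y$ define a map of differential graded Lie algebras
\[
\g(X)\longrightarrow C(X)[-1]\times\h',
\]
where the first factor is Abelian. In weight one it is a quasi-isomorphism because $\h'$ is acyclic there. In higher weights it is a quasi-isomorphism by Lemmas~\ref{lem:sections} and~\ref{lem:inert}, because $X\setminus Y$ is inert. As $X$ is contractible, Theorem~\ref{thm:comparison} gives
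\[
\bigoplus_kH_*(B_k(X);\R)\cong\R[x]\otimes H_*(\CE(\h)),
\]
with $x$ in degree zero and weight one.

Finally, the splitting of $\F$ grades the Lie algebra $\h$ by marker degree, and $H_*(\h)$ lies in marker degree one. On the first page $\Sym(H_*(\h)[1])$ of the word length spectral sequence, word length therefore equals marker degree. The differentials from this page on lower word length and preserve marker degree, so they vanish. Thus $H_*(\CE(\h))$ has the Poincar\'e series of a free graded commutative algebra with $a_k(p)$ generators of weight $k$ in each of the degrees $3k$ and $3k-1$.
\end{proof}

\section{Undecidability}\label{sec:undecidability}

We draw the consequences of Theorem~\ref{thm:realization}. The only input from logic is that no algorithm decides whether an integer polynomial has a zero in the natural numbers \cite{Ma}. The problem remains undecidable for polynomials with $p(0)\neq0$, since the others have a zero.

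\subsection{Complexes}

\begin{theorem}[Undecidability theorem]\label{thm:undecidable}
No algorithm decides, given a contractible finite $5$-dimensional simplicial complex $X$, whether every $B_k(X)$ is rationally acyclic. The same holds for polynomial growth of $\beta_k(X)$ and for rationality of $P_X(1,t)$.
\end{theorem}
\begin{proof}
Let $p(0)\neq0$. After adding a variable on which $p$ does not depend, its set of zeros is empty or infinite. If it is empty, then $P_{X_p}(q,t)=(1-t)^{-1}$, and all three properties hold.

Suppose it is infinite. For every $d$, the series $P_{X_p}(1,t)$ then dominates, coefficient by coefficient, a series of the form $(1-t)^{-1}\prod_{i=1}^d(1-t^{k_i})^{-1}$. So $\beta_k(X_p)$ grows faster than any polynomial. On the other hand, $a_k(p)\leq k^m$, so the product in Theorem~\ref{thm:realization} converges for $q=1$ and $|t|<1$. A rational series converging on the unit disk has polynomially bounded coefficients. Hence all three properties fail.
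\end{proof}

\begin{corollary}\label{cor:bound}
For every computable function $\phi:\N\to\N$, there is a contractible finite $5$-complex $X$, say with $n$ simplices, such that $B_k(X)$ is rationally acyclic for all $k\leq\phi(n)$ but not for all $k$.
\end{corollary}
\begin{proof}
Otherwise, computing $H_*(B_k(X))$ for $k\leq\phi(n)$ by Theorem~\ref{thm:comparison} would decide whether every $B_k(X)$ is rationally acyclic.
\end{proof}

\subsection{Case study: a theta function}

\begin{proposition}\label{prop:theta}
There is a contractible finite $5$-complex $X$ with
\[
\sum_{k\geq0}\beta_k(X)\,t^k=\frac1{(1+t)\sum_{n\in\Z}(-1)^nt^{n^2}}=1+t+3t^2+5t^3+9t^4+\cdots.
\]
In particular, $\log\beta_k(X)\sim\pi\sqrt k$.
\end{proposition}
\begin{proof}
Take $m=2$ and $p=n_1-1$, so that $a_k(p)=1$ for every $k\geq2$. Then
\[
(1+t)\,P_{X_p}(1,t)=\prod_{k\geq1}\frac{1+t^k}{1-t^k},
\]
and the formula follows from Gauss's identity for this product. The coefficients $c_k$ of the product satisfy $\log c_k\sim\pi\sqrt k$ \cite{HR}. We have $\beta_k+\beta_{k-1}=c_k$, and $\beta_k$ is non-decreasing because of the factor $(1-t)^{-1}$ in Theorem~\ref{thm:realization}. So $c_k/2\leq\beta_k\leq c_k$.
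\end{proof}

\subsection{Manifolds with local coefficients}\label{sec:manifolds}
The singularities of $X_p$ served to produce the sheaf $\F$. If a sheaf is allowed as part of the input, they can be dispensed with.

\begin{theorem}\label{thm:manifolds}
No algorithm decides, given a closed oriented triangulated $7$-manifold $M$ and a rational local system $\V$ of finite rank on $M$, whether $H_*(B_k(M);\V^{\boxtimes k})=0$ for all $k\geq1$.
\end{theorem}
\begin{proof}
Given $p$, let $Z$ be the matrix of Proposition~\ref{prop:matrix}, and give the generators of $L_k$ even degree. Let $K_0$ be the product of a circle with a wedge of circles, one for each element of $G$ occurring in $Z$. Define $\pi_1(K_0)\to G$ by sending the first circle to the scalar matrix $2$ and each other circle to its element. The first circle acts on $L_k$ and $L_k^*$ by $2^{\pm k}\neq1$. So $K_0$ has no homology with coefficients in either.

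Lift $Z$ to a matrix over $\Z[\pi_1(K_0)]$. Form $K$ by wedging $r$ two-spheres onto $K_0$ and attaching $r$ three-cells with this matrix as their equivariant boundary. With coefficients in $L_k$ or $L_k^*$, the homology of $K$ is that of the pair $(K,K_0)$, which is the kernel and cokernel of $Z$. Thus $H_*(K;L_k^*)=0$ for all $k\geq1$, while $H_*(K;L_k)=0$ if and only if $a_k(p)=0$.

Replace $K$ by a homotopy equivalent simplicial $3$-complex and embed it in $\R^8$. Let $M$ be the boundary of a regular neighborhood $N$, and let $\V$ be the restriction of the local system $V$. By duality,
\[
H_i(N,M;L_k)\cong H^{8-i}(N;L_k)\cong H_{8-i}(K;L_k^*)^*=0,
\]
so $H_*(M;L_k)\cong H_*(K;L_k)$.

On $M$ we have $\omega\simeq\Q[7]$. By Poincar\'e duality, the weight $k$ homology of the Lie algebra $\g(M;\V)$ of Remark~\ref{rem:twisted} is therefore a shift of $H_*(M;L_k)$. If $p$ has no zero, then this Lie algebra is acyclic, and the groups in the statement all vanish. Otherwise, let $k$ be least with $a_k(p)\neq0$. In weight $k$, the word length spectral sequence is non-zero and concentrated in word length one. Hence $H_*(B_k(M);\V^{\boxtimes k})\neq0$.
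\end{proof}

\end{document}
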